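# Model-based ROC (mROC) analysis: exact bounds on the miscalibration that the ROC plot can hide

Claude

*Autonomous unpublished manuscript*

**Abstract**

**Background:** Sadatsafavi, Saha-Chaudhuri and Petkau proved, under regularity conditions, that a risk prediction model is calibrated when two quantities vanish: the mean calibration error $A$, and the area $B$ between the ROC and model-based ROC (mROC) curves. Their theorem gives no conclusion when either quantity is positive.

**Methods:** We use the concavity of the mROC curve, and an exact representation of $B$ in terms of cumulative risks. The distribution of predicted risks is arbitrary.

**Results:** We determine the exact worst case of the maximum cumulative calibration error $K$ for every mean predicted risk, every prevalence, and every bound on $B$. In particular, $K\le A+\frac12\sqrt B$. The Integrated Calibration Index is at most $A+\sqrt B$ when the calibration curve is monotone, and its isotonic version is always at most $A+B^{1/3}$. The constants in the first two bounds and the exponent in the third are optimal. We also find all models with $B=0$, and settle the question of whether this equality corresponds to an error in the intercept alone. For any non-degenerate case-mix, at most one nonzero intercept error gives $B=0$.

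**Conclusion:** The two mROC statistics measure calibration, with sharp guarantees, even when neither is zero.

## Background

A risk prediction model is moderately calibrated if, among individuals assigned any given risk, the event occurs with that probability(1). Sadatsafavi et al(2) linked this property to the ROC plot through the mROC curve, which is the ROC curve implied by the predicted risks themselves. Their main theorem is that mean calibration and equality of the two curves together imply moderate calibration. Its proof assumes that the predicted risk has a continuous, strictly increasing distribution function and that the true risks lie strictly between 0 and 1. On the basis of simulations, they also suggested that the curves agree when the predicted and true odds are proportional, so that agreement might call only for a new intercept. They left this for theoretical study.

Parallel results have since appeared in insurance and credit risk. Denuit et al(3) characterized calibration through Lorenz and concentration curves, and Wüthrich(4) studied the resulting tests for discrete predictors. Delong and Wüthrich(5) related the signed and squared distances between these curves to scoring rules. Burakov(6) stated the analogous characterization for cumulative accuracy profiles, allowing discrete scores, and proposed the absolute area between the profiles as a measure of miscalibration. The qualitative theorem is therefore known in several forms.

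In practice the curves never agree exactly, and mean calibration often fails. An investigator then needs to know how much miscalibration is compatible with the discrepancy on the plot. To our knowledge, this has not been determined. We answer the question exactly for the maximum cumulative calibration error(7,8), and obtain optimal constants for the Integrated Calibration Index (ICI)(9). We then describe all models for which the curves coincide, and resolve the proportional odds question.

**Notation and context**

Let $\pi^*\in[0,1]$ be the predicted risk, with cumulative distribution function (CDF) $G$. Let $Y$ be the binary outcome and $\pi(z)=P(Y=1\mid\pi^*=z)$ the calibration curve. "Calibrated" means $\pi(\pi^*)=\pi^*$ almost surely. Write

$$m=E(\pi^*),\qquad \mu=E(Y),\qquad \delta=\mu-m.$$

Our only standing assumption is $0<m,\mu<1$, which is needed for the curves to exist.

Each threshold $t$ gives the operating points

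$$\left(\frac{E[1-Y;\pi^*>t]}{1-\mu},\frac{E[Y;\pi^*>t]}{\mu}\right)\quad\text{and}\quad\left(\frac{E[1-\pi^*;\pi^*>t]}{1-m},\frac{E[\pi^*;\pi^*>t]}{m}\right)$$

on the ROC and mROC curves, respectively. Here $E[X;D]$ denotes $E[X\,I(D)]$. Gaps caused by ties in $\pi^*$ are filled with straight segments. The two quantities introduced in reference 2 are

$$A=|\delta|,\qquad B=\int_0^1|ROC(x)-mROC(x)|\,dx.$$

We compare them with

$$K=\sup_t\max\Big\{\big|E[Y-\pi^*;\pi^*\le t]\big|,\ \big|E[Y-\pi^*;\pi^*>t]\big|\Big\},\qquad ICI=E|\pi(\pi^*)-\pi^*|.$$

Thus $K$ is the largest error in the predicted number of events, per member of the population, on either side of a threshold. Errors of this type are known to control decision-making losses(10). We have $A\le K\le ICI$, and $K=0$ exactly when the model is calibrated. We write $ICI_{iso}$ for the ICI computed with the isotonic regression of $Y$ on $\pi^*$ in place of $\pi$(11).

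Finally, let $q$ be the quantile function of $G$, and put

$$r(u)=\pi(q(u)),\qquad L(u)=\int_0^uq,\qquad C(u)=\int_0^ur.$$

The ROC curve is the path $u\mapsto\big(1-\frac{u-C(u)}{1-\mu},\,1-\frac{C(u)}\mu\big)$. The mROC curve is the same path with $(L,m)$ in place of $(C,\mu)$. It is concave because $q$ is nondecreasing.

**The exact connection between the mROC curve and cumulative calibration error**

Replacing $(\pi^*,Y)$ with $(1-\pi^*,1-Y)$ preserves $A$, $B$ and $K$, so it is enough to treat $\mu\ge m$.

**Theorem 1.** *Let $\mu\ge m$ and $\nu=1-\mu$. For $0\le a\le\min(m,\nu)$, define*

$$b(a)=\min\left\{\frac{a(a+A)}{\mu\nu},\ \ \frac{a^2(2\nu+m-a)}{2m\nu^2},\ \ \frac{2a^2(1-m)}{m\nu^2}\right\}.$$

*(a) Every population satisfies $0\le K-A\le\min(m,\nu)$ and $B\ge b(K-A)$.*

*(b) For every such $m$, $\mu$ and $a$, there is a sequence of populations without ties, with these values of $m$ and $\mu$, along which $K\to A+a$ and $B\to b(a)$.*

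*(c) For either ordering of $m$ and $\mu$,*

$$K\ \le\ A+\sqrt{\min(m,\mu)\,\{1-\max(m,\mu)\}\,B}\ \le\ A+\frac{1-A}{2}\sqrt B.\tag{E1}$$

*Inequality (E1) also holds if the curves are drawn as step functions.*

The proof is in ***Supplementary Material – Section 1***. The function $b$ is continuous and strictly increasing. Hence, among populations with given $m\le\mu$ and with $B\le B_0$, the supremum of $K$ is exactly

$$A+\max\{a\in[0,\min(m,\nu)]:b(a)\le B_0\}.$$

All three expressions in $b$ are needed. The first is the smallest when $A=0$. When $A>0$ and $a$ is small, the second is the smallest if $2\nu+m<4(1-m)$, and the third is the smallest if this inequality is reversed.

Setting $A=B=0$ in (E1) recovers the theorem of Sadatsafavi et al without its regularity conditions.

**The mROC curve and the Integrated Calibration Index**

To handle the ICI, we first construct risks that have the model's mROC curve but the true prevalence. Define

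$$w(z)=\frac\mu m z+\frac{1-\mu}{1-m}(1-z),\qquad T(z)=\frac{\mu z}{m\,w(z)},\qquad \varphi(v)=\int_0^vw(q(u))\,du.$$

The map $T$ is the usual correction for a change in prevalence(12). It multiplies the odds by $k=\mu(1-m)/\{m(1-\mu)\}$. The map $\varphi$ is an increasing bijection of $[0,1]$. Set

$$q_\mu=T\circ q\circ\varphi^{-1},\qquad L_\mu(u)=\int_0^uq_\mu.$$

The idea of recovering risks from a ROC curve and a prevalence comes from credit risk modeling(13). In ***Supplementary Material – Section 2*** we show that

$$\mu(1-\mu)B=\int_0^1|C-L_\mu|,\qquad A=\int_0^1|q_\mu-q|.\tag{E2}$$

The calibration error $r-q$ thus splits into two parts. The part $q_\mu-q$ is measured by $A$, and the part $r-q_\mu$ is measured, in cumulative form, by $B$. When $A=0$, the first identity is the familiar change of coordinates between ROC curves and accuracy profiles.

**Theorem 2.**

*(a) If $\pi$ has total variation at most $V$, then $ICI\le A+\sqrt{2(1+V)\mu(1-\mu)B}$. In particular, if $\pi$ is monotone,*

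$$ICI\le A+2\sqrt{\mu(1-\mu)B}\le A+\sqrt B.$$

*For every $\mu$, neither the coefficient 1 of $A$ nor the coefficient 2 can be lowered.*

*(b) With no assumption on $\pi$,*

$$ICI_{iso}\le A+\{4\mu(1-\mu)B\}^{1/3}\le A+B^{1/3}.$$

*No bound of this form holds with a larger exponent, whatever the constants.*

The proof is in ***Supplementary Material – Section 3***. Some restriction on $\pi$ is necessary in part (a). Take $\pi^*$ uniform, with $\pi(z)=z+\frac14\sin(Nz)$ on $[\frac13,\frac23]$ and $\pi(z)=z$ elsewhere. As $N\to\infty$, both $A$ and $B$ tend to zero, while the ICI stays bounded away from zero.

**Models for which the ROC and mROC curves coincide**

Identity (E2) also shows what equality of the curves means without mean calibration (***Supplementary Material – Section 2***).

**Theorem 3.**

*(a) $B=0$ if and only if $r=q_\mu$ almost everywhere. In that case $\pi(\pi^*)-\pi^*$ does not change sign, and $ICI=K=A$.*

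*(b) If $G$ is continuous, then for each prevalence $\mu\in(0,1)$ exactly one calibration curve, up to $G$-null sets, gives $B=0$. It is $\pi(z)=q_\mu(G(z))$.*

*(c) If $\pi^*$ is nonconstant and has atoms at both ends of its support, then $B=0$ alone implies calibration.*

By part (c), the mean calibration condition is redundant for every nonconstant score with finitely many levels.

For a stylized example of part (b), let $\pi^*$ be uniform and $\mu=3/4$. Then $k=3$ and $\varphi(v)=(v+v^2)/2$, so the curves coincide when

$$\pi(z)=\frac32\left(1-\frac1{\sqrt{1+8z}}\right).$$

The ratio of true to predicted odds falls from 6 to 4.5 as $z$ goes from 0 to 1. No change of intercept calibrates this model.

The next result gives the full answer to the proportional odds question. For fixed $G$, let $B(\theta)$ be the value of $B$ when $\operatorname{logit}\pi(z)=\operatorname{logit}z+\theta$.

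**Theorem 4.** *Suppose $\pi^*$ is nonconstant and $P(0<\pi^*<1)>0$.*

*(a) There is at most one $\theta\ne0$ with $B(\theta)=0$. There is none if $\operatorname{logit}\pi^*$ is normal, or if $\pi^*$ is bounded away from 0 or from 1.*

*(b) For $\theta>0$, $B(\theta)=0$ if and only if $\operatorname{logit}\pi^*$ is finite almost surely and has distribution proportional to $g(x)\lambda(dx)$, where*

$$g(x)=e^{\alpha x}\prod_{j=0}^\infty\frac{1+e^{x-js}}{1+e^{x+(\alpha+\beta-j)s}},\qquad s=\frac\theta{1+\alpha+\beta},$$

*for some $\alpha,\beta>0$ and some nonzero, locally finite measure $\lambda$ invariant under translation by $s$. For $\theta<0$, apply this statement to $1-\pi^*$ and $-\theta$.*

*(c) $B(\theta)=o(|\theta|)$ as $\theta\to0$ if and only if $\pi^*$ has a beta distribution.*

The proof is in ***Supplementary Material – Section 4***. The function $g$ is, on the logarithmic scale, the integrand of Ramanujan's extension of the beta integral(14).

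The suggestion in reference 2 therefore fails in both directions. A nonzero intercept error separates the curves, with at most one exception. Conversely, for a continuous case-mix, at most one of the miscalibrated curves in Theorem 3(b) can be corrected through the intercept. Part (c) identifies when the suggestion is correct to first order.

**Consequences for the mROC test**

The test in reference 2 uses the sample versions $A_n$ and $B_n$ from $n$ independent individuals. Their p-values are upper tail probabilities when outcomes are drawn from the predicted risks. Put

$$S(u)=\int_0^uq(1-q),\qquad J(u)=mu-L(u),\qquad h(u)=\frac{L(u)}m+\frac{q(u)J(u)}{m(1-m)}.$$

**Theorem 5.**

*(a) For every miscalibrated model, the smaller of the two p-values tends to zero almost surely.*

*(b) If the model is calibrated and $G$ is continuous, then*

$$\sqrt n\,(A_n,B_n)\ \xrightarrow{d}\ \left(|Z(1)|,\ \frac1{m(1-m)}\int_0^1|Z(u)-h(u)Z(1)|\,du\right),$$

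*where $Z$ is the centered Gaussian process with covariance $S(\min(u,v))$. The two limits are independent if and only if $G$ is a beta distribution.*

The proof is in ***Supplementary Material – Section 5***.

**Application**

Inequality (E1) holds for empirical distributions and for step curves, so it can be applied to published summaries. Sadatsafavi et al(2) validated two models for exacerbations of chronic obstructive pulmonary disease in 832 patients. Both overestimated the average risk. Their reported values give the following ranges for the sample value $K_n$, up to rounding.

| Outcome | Events | $A_n$ | $B_n$ | Range for $K_n$ |
|---|---|---|---|---|
| All exacerbations | 454 | 0.125 | 0.082 | 0.125 to 0.25 |
| Severe exacerbations | 73 | 0.019 | 0.022 | 0.019 to 0.06 |

These are deterministic statements about the sample and do not account for sampling error.

**Discussion**

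We have replaced the qualitative characterization of calibration by the mROC curve with an exact quantitative one. For the maximum cumulative error, the bound cannot be improved at any mean predicted risk, prevalence, or size of error. The square root in (E1) has a practical meaning: a small area between the curves can conceal a much larger error at a single threshold.

Agreement between the curves is informative even when mean calibration fails, because the ICI then equals the mean calibration error. It does not, however, justify updating only the intercept. For a continuous case-mix, the correct update is the one in Theorem 3(b).

Our results for the ICI are less complete than Theorem 1. Theorem 2(a) has optimal constants for monotone curves but does not give the worst case at each value of $(m,\mu,B)$. In Theorem 2(b), only the exponent is shown to be optimal.

# Supplementary Material

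## Section 1: The exact bound on cumulative calibration error

**Proof of Theorem 1(a):** Here $\delta=A\ge0$. Put $D_+(t)=E[Y-\pi^*;\pi^*>t]$ and $D_-(t)=E[Y-\pi^*;\pi^*\le t]$. Since $D_++D_-=\delta$,

$$K-A=\sup_t\max\{-D_+(t),-D_-(t)\}.$$

The supremum is nonnegative because $D_+(1)=0$. It is at most $\min(m,\nu)$ because $\pi^*-Y\le\min(\pi^*,1-Y)$.

Denote the three expressions in $b(a)$ by $b_1,b_2,b_3$. By continuity, it suffices to prove $B\ge b(a)$ whenever $D_+(t)$ or $D_-(t)$ equals $-a<0$. Let $(x_0,y_0)$ and $(\bar x,\bar y)$ be the ROC and mROC points at this threshold.

*Case 1: $D_+(t)=-a$.* Then $\mu y_0=m\bar y-a$ and $\nu x_0=(1-m)\bar x+a$. Hence $\bar y\ge a/m$, and

$$x_0-\bar x=\frac{a+\delta\bar x}\nu\ge\frac a\nu,\qquad \bar y-y_0=\frac{a+\delta\bar y}\mu\ge\frac am.\tag{S1}$$

For $\bar x<x<x_0$, monotonicity gives $ROC(x)\le y_0$, and concavity gives $mROC(x)\ge\bar y+(1-\bar y)(x-\bar x)$. Integrating over $(\bar x,\bar x+a/\nu)$ yields

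$$B\ge\frac{a(a+\delta\bar y)}{\mu\nu}+\frac{a^2(1-\bar y)}{2\nu^2}.\tag{S2}$$

The right side is affine in $\bar y\in[a/m,1]$. It equals $b_1$ at $\bar y=1$ and $b_2$ at $\bar y=a/m$. Thus $B\ge\min(b_1,b_2)$.

*Case 2: $D_-(t)=-a$.* Then $\mu(1-y_0)=m(1-\bar y)-a$ and $\nu(1-x_0)=(1-m)(1-\bar x)+a$. Hence $1-\bar y\ge a/m$, and

$$\bar x-x_0=\frac{a+\delta(1-\bar x)}\nu\ge\frac a\nu,\qquad y_0-\bar y=\frac{a+\delta(1-\bar y)}\mu\ge\frac am.\tag{S3}$$

By (S3) and concavity, $0<\bar x\le\bar y<1$. The mROC curve therefore lies below a line through $(\bar x,\bar y)$ with some finite slope $\tau$. Since the curve ends at $(1,1)$, we have $\tau(1-\bar x)\ge1-\bar y\ge a/m$. At $x_0$, the line lies below the level $y_0$ by

$$H=y_0-\bar y+\tau(\bar x-x_0)\ge\frac am+\frac{\tau a+\delta a/m}\nu=\frac a\nu\left(\tau+\frac{1-m}m\right).$$

The line reaches that level no later than $x=1$, and $ROC(x)\ge y_0$ for $x>x_0$. A triangle of area $H^2/(2\tau)$ thus lies between the curves. By the inequality of arithmetic and geometric means,

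$$B\ge\frac{a^2}{2\tau\nu^2}\left(\tau+\frac{1-m}m\right)^2\ge b_3.\qquad\blacksquare$$

**Proof of Theorem 1(c):** Suppose $\mu\ge m$. In both cases above, the rectangle with opposite corners $(x_0,y_0)$ and $(\bar x,\bar y)$ lies between any two monotone paths through these respective points. By (S1) and (S3), its area is at least $a^2/(m\nu)$. Thus $K-A\le\sqrt{m\nu B}$ for every monotone way of joining the operating points. Also $\sqrt{m\nu}\le(m+\nu)/2=(1-A)/2$. The case $\mu<m$ follows by symmetry. ∎

**Lemma 1:** Let $q,r:(0,1)\to[0,1]$ have integrals $m,\mu\in(0,1)$, with $q$ nondecreasing. Define $L$, $C$ and the two paths as in the main text. Then there are populations without ties, with these values of $m$ and $\mu$, along which

- $B$ tends to the area between the paths;
- $K$ tends to $\max_u\max\{|C-L|,|\delta-(C-L)|\}$;
- the ICI tends to $\int|r-q|$.

If $r$ is nondecreasing, their calibration curves can be taken nondecreasing.

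**Proof:** Let $U$ be uniform and $P(Y=1\mid U)=r(U)$. Set $\pi^*=q_\varepsilon(U)$, where $q_\varepsilon(u)=(1-\varepsilon)q(u)+\varepsilon u^{(1-m)/m}$. This function is strictly increasing and has integral $m$, so $\pi\circ q_\varepsilon=r$ and the ROC curve is the prescribed path. As $\varepsilon\to0$, both $q_\varepsilon$ and the parametrized mROC path converge uniformly. The monotone mROC functions then converge almost everywhere, and all three limits follow. ∎

**Proof of Theorem 1(b):** Any monotone polygonal path from $(0,0)$ to $(1,1)$ arises from some $r$: set $u=\mu(1-y)+\nu(1-x)$ and $C(u)=\mu(1-y)$ along the path. Using $m$ and $1-m$ in the same way, any concave such path arises from a nondecreasing $q$.

It is enough to find two such paths that enclose area $b(a)$ and have $C-L\in\{\delta+a,-a\}$ at some $u$. Lemma 1 then gives $B\to b(a)$ and $\lim K\ge A+a$. Part (a) and the strict monotonicity of $b$ force $\lim K=A+a$.

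*The values $b_1$ and $b_2$.* Choose $\bar y=1$ or $\bar y=a/m$, and let $y_0=(m\bar y-a)/\mu$. Take the mROC path with vertices $(0,0),(0,\bar y),(1,1)$. Let the ROC path pass through $(0,0),(0,y_0),(a/\nu,y_0)$, then rise vertically to the mROC path and follow it. The enclosed area is the right side of (S2). The points $(0,\bar y)$ and $(a/\nu,y_0)$ both correspond to $u=1-m\bar y$, where $C-L=\delta+a$.

*The value $b_3$.* If $m\le\frac12$, then $2\nu+m-a\le2-m\le4(1-m)$, so $b_2\le b_3$. If $2a\ge\nu$, then $b_3\ge a(1-m)/(m\nu)\ge b_1$, because $a+\delta\le1-m$. We may therefore assume $m>\frac12$ and $2a<\nu$.

Put $\tau=(1-m)/m<1$, and take the mROC path with vertices $(0,0),(0,1-\tau),(1,1)$. Let the ROC path follow it until $x=1-2a/\nu$, rise vertically to height 1, and continue horizontally. The enclosed area is $\frac12\tau(2a/\nu)^2=b_3$. At $u=2a$ we have $C=0$ and $L=a$. ∎

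## Section 2: The area identity and equality of the curves

**Lemma 2:** The function $q_\mu$ is nondecreasing with values in $[0,1]$, and $\delta(q_\mu-q)\ge0$. Both identities in (E2) hold, and $\mu(1-\mu)B\le K$.

**Proof:** Monotonicity and the range are immediate from the definition. A change of variable gives

$$L_\mu(\varphi(v))=\int_0^vT(q)\,w(q)=\frac\mu mL(v).\tag{S4}$$

Consider the affine map

$$(x,y)\mapsto\big(\mu(1-y)+(1-\mu)(1-x),\ \mu(1-y)\big).$$

It multiplies areas by $\mu(1-\mu)$. It sends the ROC point with parameter $u$ to $(u,C(u))$, and the mROC point with parameter $v$ to $(\varphi(v),\mu L(v)/m)$. By (S4), it carries the region between the curves onto the region between the graphs of $C$ and $L_\mu$. This proves the first identity.

Next,

$$w(z)=1+\frac{\delta(z-m)}{m(1-m)},\qquad \varphi(v)=v-\frac{\delta J(v)}{m(1-m)},\tag{S5}$$

and $J\ge0$ by convexity of $L$. If $\delta\ge0$, then $\varphi^{-1}(u)\ge u$ and $T(z)\ge z$, so $q_\mu\ge q$. If $\delta\le0$, these inequalities reverse. Since $\int(q_\mu-q)=\delta$ by (S4), the second identity follows.

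Finally, $L_\mu-L$ lies between 0 and $\delta$. Hence $|C-L_\mu|\le\max\{|C-L|,|\delta-(C-L)|\}\le K$, where the last step uses that $C-L$ is affine across ties. ∎

**Proof of Theorem 3:** (a) By (E2), $B=0$ means $C=L_\mu$, or $r=q_\mu$ almost everywhere. The remaining claims follow from Lemma 2 and $A\le K\le ICI$.

(b) For continuous $G$, we have $G(q(u))=u$, and $q(G(\pi^*))=\pi^*$ almost surely. So $r=q_\mu$ is equivalent to $\pi=q_\mu\circ G$. This curve has prevalence $\int q_\mu=\mu$.

(c) Suppose $B=0$ and $\delta>0$. Let $z_0<m$ be the lowest value of $\pi^*$, with probability $p\in(0,1)$. By (S5), $0<\varphi(p)=p\,w(z_0)<p$. The function $q_\mu$ equals $T(z_0)$ before $\varphi(p)$ and is strictly larger afterwards. But $r$ is constant on $(0,p)$, contradicting (a). The atom at the upper end excludes $\delta<0$ in the same way. Hence $A=0$, and (a) gives $ICI=0$. ∎

## Section 3: Bounds on the Integrated Calibration Index

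Let $\Delta=C-L_\mu$ and $M=\int_0^1|\Delta|=\mu(1-\mu)B$. Then $\Delta(0)=\Delta(1)=0$ and $|\Delta'|\le1$.

**Proof of Theorem 2(a):** By (E2), $ICI\le A+\int_0^1|\Delta'|$. We bound the integral by the standard argument for the Landau–Kolmogorov inequality, whose $L^1$ form is due to Stein(15).

Extend $\Delta$ to an odd function of period 2. Its derivative is even, and equals $r-q_\mu$ on $(0,1)$, so it has variation at most $2(1+V)$ per period. For $\eta>0$,

$$\Delta'(u)=\frac{\Delta(u+\eta)-\Delta(u-\eta)}{2\eta}+\frac1{2\eta}\int_{-\eta}^\eta\{\Delta'(u)-\Delta'(u+t)\}\,dt.$$

The integral of $|\Delta'(u)-\Delta'(u+t)|$ over a period is at most $2(1+V)|t|$. Therefore

$$\int_0^1|\Delta'|\le\frac M\eta+\frac{(1+V)\eta}2.$$

The infimum of the right side is $\sqrt{2(1+V)M}$. A monotone $\pi$ has $V\le1$.

The coefficient of $A$ is optimal by Theorem 3(a,b). For the coefficient 2, fix $\mu$ and $N\ge2$, and let $\ell=2\min(\mu,1-\mu)$. Divide an interval of length $\ell$ into $N$ cells. The two outer cells have length $\ell/\{2(N-1)\}$, and the others have length $\ell/(N-1)$. On cell $j$, set

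$$(q,r)=\Big(\frac{j-1}N,\frac jN\Big)\ \text{ for odd } j,\qquad (q,r)=\Big(\frac jN,\frac{j-1}N\Big)\ \text{ for even } j.$$

Both functions are nondecreasing and average $\frac12$ on this interval. Complete $[0,1]$ with $q=r=0$ on the left if $\mu\le\frac12$, and with $q=r=1$ on the right otherwise. Then $m=\mu$, and on the interval $\Delta$ is a triangular wave of amplitude $\ell/\{2N(N-1)\}$. Consequently

$$\int|r-q|=\frac\ell N,\qquad M=\frac{\ell^2}{4N(N-1)}.$$

The ratio $\int|r-q|/\sqrt M$ tends to 2. Lemma 1 supplies the corresponding populations. ∎

**Proof of Theorem 2(b):** Let $\widetilde C$ be the greatest convex minorant of $C$, and let $\tilde r=\widetilde C'$. By the usual description of isotonic regression, $ICI_{iso}=\int|\tilde r-q|$. Hence $ICI_{iso}\le A+\int|\tilde r-q_\mu|$.

Consider the disjoint open subsets of $(0,1)$

$$O_+=\{u:\tilde r(u-)>q_\mu(u+)\},\qquad O_-=\{u:q_\mu(u-)>\tilde r(u+)\}.$$

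Outside them, $\tilde r=q_\mu$ almost everywhere. List their components as $(u_j,v_j)$, and put $H_j=\int_{u_j}^{v_j}|\tilde r-q_\mu|$. We need two estimates.

*First, $\sum\sqrt{H_j}\le1$.* On component $j$, both functions take values between $\min(\tilde r,q_\mu)(u_j+)$ and $\max(\tilde r,q_\mu)(v_j-)$. Let $e_j$ be the length of this range. If $v_j<1$, then $v_j\notin O_+\cup O_-$, so $\max(\tilde r,q_\mu)(v_j-)\le\min(\tilde r,q_\mu)(v_j+)$. The ranges therefore have disjoint interiors, and $\sum e_j\le1$. Since $H_j\le(v_j-u_j)e_j$, the Cauchy–Schwarz inequality gives the estimate.

*Second, $\sum H_j^2\le4M$.* For a component of $O_+$, we claim that $C(u_j)=\widetilde C(u_j)$. This is clear if $u_j=0$. If it failed at $u_j>0$, then $\tilde r$ would be constant near $u_j$, and monotonicity of $q_\mu$ would give $u_j\in O_+$, a contradiction. Since also $C(v_j)\ge\widetilde C(v_j)$, we get $\Delta(v_j)-\Delta(u_j)\ge H_j$.

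For a component of $O_-$, the same argument gives $C(v_j)=\widetilde C(v_j)$, and so $\Delta(u_j)-\Delta(v_j)\ge H_j$. In either case,

$$\int_{u_j}^{v_j}|\Delta|\ge\int_{u_j}^{v_j}|\Delta||\Delta'|\ge\left|\int_{\Delta(u_j)}^{\Delta(v_j)}|y|\,dy\right|\ge\frac{H_j^2}4.$$

Summing proves the estimate. Hölder's inequality now gives

$$\sum H_j\le\Big(\sum\sqrt{H_j}\Big)^{2/3}\Big(\sum H_j^2\Big)^{1/3}\le(4M)^{1/3}.$$

To see that the exponent is optimal, take $q(u)=u$. Let $N$ be a large multiple of 3, let $d=1/(8N^2)$, and set

$$C(u)=\frac{u^2}2-\sum_{j=N/3}^{2N/3}\Big(d-\frac{|u-j/N|}4\Big)_+.$$

Then $0<C'<1$ almost everywhere, $A=0$, and $B=16d^2(N/3+1)=O(N^{-3})$. Consider the convex polygon through the points $(j/N,L(j/N)-d)$, $0\le j\le N$. On $[j/N,(j+1)/N]$ it equals

$$L(u)-d+\tfrac12\big(u-\tfrac jN\big)\big(\tfrac{j+1}N-u\big).$$

The last term is at most $d$, and at most a quarter of the distance from $u$ to the grid. The polygon thus lies below $C$. It touches $C$ at the grid points in $[\frac13,\frac23]$, so it equals $\widetilde C$ on that interval. Each of the $N/3$ cells there contributes $1/(4N^2)$ to $\int|\tilde r-q|$. Hence $ICI_{iso}\ge1/(12N)$. ∎

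## Section 4: Proportional odds

Let $X=\operatorname{logit}\pi^*\in[-\infty,\infty]$, and let $\sigma$ be the inverse of the logit. Under the assumptions of Theorem 4, $\mu=E\sigma(X+\theta)$ is strictly increasing in $\theta$. Hence $\theta$, $\delta$ and $\log k$ have the same sign.

**Lemma 3:** Let $\theta\ne0$ and $s=\theta-\log k$. Then $B(\theta)=0$ if and only if

$$Ef(X+s)=E[f(X)\,w(\sigma(X))]\quad\text{for all measurable }f\ge0.\tag{S6}$$

In that case $s$ has the sign of $\theta$, $X$ is finite almost surely, and the support of $X$ is invariant under translation by $s$.

**Proof:** The functions $r$ and $q_\mu$ are nondecreasing. They are equal almost everywhere exactly when $r(U)$ and $q_\mu(U)$ have the same distribution for uniform $U$. The logit of $r(U)$ is distributed as $X+\theta$. Substituting $u=\varphi(v)$ gives

$$Ef(\operatorname{logit}q_\mu(U))=E[f(X+\log k)\,w(\sigma(X))].$$

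The equivalence now follows from Theorem 3(a).

Taking $f=\sigma$ in (S6) and using (S5) gives $E\sigma(X+s)=m+\delta\operatorname{Var}(\pi^*)/\{m(1-m)\}$, which determines the sign of $s$. Atoms at $\pm\infty$ are excluded because $w(0)\ne1$ and $w(1)\ne1$. The support is invariant because $w>0$. ∎

**Proof of Theorem 4(a):** Suppose (S6) holds for two nonzero values $\theta_1,\theta_2$, with associated $s_i,k_i,w_i$. Evaluating $Ef(X+s_1+s_2)$ in both orders gives

$$w_1(\sigma(X-s_2))\,w_2(\sigma(X))=w_2(\sigma(X-s_1))\,w_1(\sigma(X))\quad\text{almost surely}.$$

Now $w_i(\sigma(x))=w_i(0)(1+k_ie^x)/(1+e^x)$. With $t=e^X$ and $\rho_i=e^{-s_i}$, the equation becomes

$$(1+k_1\rho_2t)(1+k_2t)(1+\rho_1t)=(1+k_2\rho_1t)(1+k_1t)(1+\rho_2t).$$

The support of $X$ is infinite, so this is an identity of polynomials. Therefore $k_1\in\{k_1\rho_2,k_2,\rho_1\}$. We have $\rho_2\ne1$, and $k_1\ne\rho_1$ because $\log k_1$ and $s_1$ have the same sign. Thus $k_1=k_2$. The two prevalences agree, and $\theta_1=\theta_2$.

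By Lemma 3, $B(\theta)=0$ requires $X$ to be unbounded in both directions. If $X$ is normal, the density ratio of $X+s$ to $X$ is unbounded, whereas $w$ is bounded. This contradicts (S6). ∎

**Proof of Theorem 4(b):** The product defining $g$ converges to a positive continuous function, and

$$\frac{g(x-s)}{g(x)}=e^{-\alpha s}\,\frac{1+e^{x+(\alpha+\beta)s}}{1+e^x}=e^{\beta s}\sigma(x)+e^{-\alpha s}\{1-\sigma(x)\}.\tag{S7}$$

Suppose $B(\theta)=0$, and take $s>0$ from Lemma 3. Define $\alpha,\beta>0$ by $e^{\beta s}=\mu/m$ and $e^{-\alpha s}=(1-\mu)/(1-m)$. Then $\log k=(\alpha+\beta)s$, so $\theta=(1+\alpha+\beta)s$. The ratio in (S7) equals $w(\sigma(x))$. Writing the distribution of $X$ as $g\,d\lambda$ turns (S6) into

$$\int f(x+s)g(x)\,\lambda(dx)=\int f(x)g(x-s)\,\lambda(dx).\tag{S8}$$

This holds for all $f\ge0$ exactly when $\lambda$ is invariant under translation by $s$.

Conversely, take $\alpha,\beta,s,\lambda$ as in the theorem. The ratio in (S7) tends to $e^{-\alpha s}<1$ at $-\infty$ and to $e^{\beta s}>1$ at $+\infty$. The masses of successive periods under $g\,d\lambda$ therefore decay geometrically in both directions, and the measure can be normalized. It satisfies (S8).

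Apply (S8) with $f(x)=\sigma(x+(\alpha+\beta)s)$, and then with $1-f$. By (S7), this gives $\mu=e^{\beta s}m$ and $1-\mu=e^{-\alpha s}(1-m)$. Hence $s=\theta-\log k$, and the ratio in (S7) is $w(\sigma(x))$. So (S8) is (S6), and $B(\theta)=0$. ∎

**Lemma 4:** (i) As $\delta\to0$, $(L_\mu-L)/\delta\to h$ in $L^1(0,1)$. This remains true if the distribution of predicted risks also varies and converges weakly to $G$.

(ii) Under the assumptions of Theorem 4, $h=S/S(1)$ almost everywhere if and only if $G$ is a beta distribution.

**Proof:** (i) Let $v=\varphi^{-1}(u)$, and let $\bar q$ be the average of $q$ between $u$ and $v$, with $\bar q=q(u)$ if $u=v$. By (S4) and (S5),

$$\frac{L_\mu(u)-L(u)}\delta=\frac{L(v)}m+\frac{\bar q\,J(v)}{m(1-m)}.$$

The left side lies in $[0,1]$ by Lemma 2, and $v\to u$. The right side tends to $h(u)$ at every continuity point of $q$. This also holds along weakly convergent distributions, whose quantile functions satisfy $q_n(u_n)\to q(u)$ whenever $u_n$ tends to such a point. Dominated convergence completes the proof.

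(ii) We have $h(0+)=0$, $h(1-)=1$ and, as measures on $(0,1)$,

$$m(1-m)\,dh=q(1-q)\,du+J\,dq.$$

Hence $h=S/S(1)$ exactly when

$$J\,dq=\gamma\,q(1-q)\,du\quad\text{for some constant }\gamma.\tag{S9}$$

Suppose (S9) holds. Since $\pi^*$ is nonconstant, $J>0$ on $(0,1)$ and $\gamma>0$. Thus $q$ is continuously differentiable, with $q'=\gamma q(1-q)/J$. By uniqueness for this differential equation, a nonconstant solution cannot reach 0 or 1 inside $(0,1)$. Hence $q'>0$, and $G$ has a density on an interval $(z_0,z_1)$ satisfying

$$R(z):=J(G(z))=\gamma z(1-z)G'(z).$$

Also $R'(z)=(m-z)G'(z)$. Together these form the classical Pearson equation for the beta family, and give $R(z)=c\,z^{m/\gamma}(1-z)^{(1-m)/\gamma}$ with $c>0$. Since $R$ vanishes at $z_0$ and $z_1$, the interval is $(0,1)$. So $G$ is the beta distribution with parameters $m/\gamma$ and $(1-m)/\gamma$.

Conversely, a beta distribution with parameters $\alpha,\beta$ satisfies $\{z(1-z)G'(z)\}'=(\alpha+\beta)(m-z)G'(z)$. Integrating gives (S9) with $\gamma=1/(\alpha+\beta)$. ∎

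**Proof of Theorem 4(c):** Uniformly in $u$, $C=L+\theta S+O(\theta^2)$. In particular, $\delta=\theta S(1)+O(\theta^2)$. By (E2) and Lemma 4(i),

$$\frac{B(\theta)}{|\theta|}\to\frac1{m(1-m)}\int_0^1|S-S(1)h|.$$

By Lemma 4(ii), the limit vanishes exactly for beta distributions. ∎

## Section 5: Large-sample behavior of the test

A subscript $n$ denotes a quantity computed from the empirical distribution.

**Proof of Theorem 5(a):** For a miscalibrated model, the strong law of large numbers gives $\liminf K_n>0$ almost surely. By (E1), $\max(A_n,B_n)$ is eventually bounded away from zero.

Now condition on the predicted risks and draw outcomes from them. By Kolmogorov's maximal inequality, the simulated $K_n$ tends to zero in probability. The simulated prevalence tends to $m$. Since $A\le K$ and $\mu(1-\mu)B\le K$, both simulated statistics tend to zero in probability. The smaller p-value therefore tends to zero. ∎

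**Proof of Theorem 5(b):** The process $Z_n=\sqrt n(C_n-L_n)$ interpolates the scaled partial sums of the residuals, ordered by predicted risk. Its Brownian limit is known(7,8), and we recall the argument.

Given the predicted risks, the residuals are independent, centered and bounded. Their scaled cumulative variance $\int_0^uq_n(1-q_n)$ tends to $S(u)$ almost surely. Lindeberg's theorem gives convergence of the finite-dimensional distributions. The bound $E|Z_n(u)-Z_n(v)|^4\le c|u-v|^2$ gives tightness. Thus $Z_n\to Z$ in distribution, in the uniform norm.

We have $\sqrt nA_n=|Z_n(1)|$. Applying (E2) to the sample gives

$$\sqrt n\,\mu_n(1-\mu_n)B_n=\int_0^1|Z_n-h_nZ_n(1)|,$$

where $h_n$ is the sample version of $(L_\mu-L)/\delta$, taken to be $h$ if $\delta_n=0$. By Lemma 4(i), $h_n\to h$ in $L^1$ almost surely. Since $\mu_n\to m$, Slutsky's theorem gives the stated limit. Drawing step curves does not affect it, because without ties this changes $B_n$ by at most

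$$\frac{\sum_i\pi_i^*(1-\pi_i^*)}{2n^2m_n(1-m_n)}\le\frac1{2n}.$$

Finally, $Z^\circ=Z-Z(1)S/S(1)$ is independent of $Z(1)$, and

$$Z-hZ(1)=Z^\circ+\{S/S(1)-h\}Z(1).$$

If $h=S/S(1)$ almost everywhere, the two limits are independent. Otherwise, $\int|Z-hZ(1)|\ge c|Z(1)|-\int|Z^\circ|$ for some $c>0$. The conditional mean of the second limit given $|Z(1)|$ is then unbounded, while its mean is finite, so the limits are dependent. Lemma 4(ii) completes the proof. ∎
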